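# One-loop string amplitudes with reduced supersymmetry at all multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute one-loop open-superstring amplitudes with half-maximal and quarter-maximal supersymmetry for any number $n$ of gauge bosons, on any K3 or Calabi–Yau compactification. We prove that the divergent propagators of external bubbles cancel in Minahan's regularization for every $n$. To all orders in $\alpha'$, the parity-even result is a multiple of $n-2$ times the disk amplitude, plus an explicit worldsheet integral that needs no infrared regularization. We also give the parity-odd correlator for all $n$. For closed strings, we prove finiteness of the even/even sector and show that the K3 moduli enter only through one function multiplying the maximally supersymmetric correlator.

## 1 Introduction

One-loop superstring amplitudes are best understood with maximal supersymmetry. Compact correlators are known through seven points [7], and parts of the $n$-point answer have recently been determined [8]. With less supersymmetry, explicit results stop earlier. Four-point amplitudes on orbifolds were studied in [5, 6]. Berg, Buchberger and Schlotterer [1] then brought the three- and four-point amplitudes of open and closed strings into compact form. The work on their field-theory limits [2, 3] also stays at four points or fewer.

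Formulas for any $n$ exist in the ambitwistor string [9] and, as a generating function, in the hybrid formalism [10]. To our knowledge, however, one obstacle has not been removed beyond four points. The collision of $n-1$ vertex operators produces a propagator $1/s_{12\ldots n-1}$, which is infinite in $n$-particle kinematics. Relaxing momentum conservation as proposed by Minahan [4], the authors of [1] found that a numerator cancels it at $n=3,4$. They anticipated the same at higher multiplicity, and they left the extension beyond orbifold points open.

We settle both questions. Our main results are the parity-even correlator (4.9) and its integrated form

$$
\lim_{p\to0}\int \mathcal I^e_n\,\Pi_n=(-1)^n(n-2)\,\tau\,a(\tau)\,A^{\rm disk}(1,\ldots,n)+\int\widehat{\mathcal I}_n\,\Pi_n .
\tag{1.1}
$$

Here $p$ is the regulating momentum, $a(\tau)$ is a supersymmetric index of the internal theory, and $A^{\rm disk}$ is the full tree-level string amplitude. The explicit function $\widehat{\mathcal I}_n$ produces at most $n-4$ simultaneous massless poles. The parity-odd correlator is (3.6), and the closed-string results are (5.2) and (5.3).

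Several of our tools are known:

- the cycle rule of Bern and Kosower [11], whose tails we write in the reference-order form of [12];
- the expansion of cycles of Szegő kernels [13];
- the analogy between worldsheet functions and color factors [7, 15];
- the field equations of Cheung and Mangan [14].

Related expansions of currents and form factors appear in [16], and the soft limit of the ${\rm Tr}\,F^2$ form factor is discussed in [17]. We derive the versions we need. As in [1], all statements hold at fixed modular parameter $\tau$, and the open-string worldsheet is the planar cylinder.

## 2 Amplitude prescriptions and spin sums

### 2.1 Conventions

Leg $i$ has $k_i^2=e_i\cdot k_i=0$ and field strength $F_i^{mn}=k_i^me_i^n-e_i^mk_i^n$, regarded as a matrix. For a set $A$ of legs, $k_A=\sum_{i\in A}k_i$ and $s_A=\frac12k_A^2$, so that $s_{ij}=k_i\cdot k_j$. We treat the Lorentz invariants as independent variables. The worldsheet functions are generated by

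$$
\Omega(z,\alpha)=e^{2\pi i\alpha\,{\rm Im}\,z/{\rm Im}\,\tau}\,\frac{\vartheta_1'(0)\vartheta_1(z+\alpha)}{\vartheta_1(z)\vartheta_1(\alpha)}=\sum_{k\ge0}\alpha^{k-1}f^{(k)}(z).
\tag{2.1}
$$

We write $f^{(k)}_{ij}=f^{(k)}(z_i-z_j)$ and $f_{ij}=f^{(1)}_{ij}=-f_{ji}$.

The vertex operators are $(e_i\cdot\partial X+\frac12\psi\cdot F_i\cdot\psi)e^{k_i\cdot X}$. The contraction of $\partial X(z_i)$ with $X(z_j)$ is $f_{ij}$, and that of two fermions is the Szegő kernel $S_\nu$. The Koba–Nielsen factor is $\Pi_n=\exp\sum_{i<j}s_{ij}G_{ij}$, where $\partial_iG_{ij}=f_{ij}$ and $e^{G_{ij}}\sim|z_i-z_j|$ on the boundary.

The symbol $\int$ denotes integration over $z_2,\ldots,z_n$, ordered along the boundary from $z_1=0$ to $\tau$. Integrals are defined by analytic continuation from large ${\rm Re}\,s_{ij}$. We write $u\cong v$ if $(u-v)\Pi_n$ is a total derivative in the $z_i$.

### 2.2 Infrared regularization and pole counting

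Let $p=\sum_ik_i$. Minahan's prescription imposes only $p^2=0$. The complement $P_i$ of leg $i$ then has

$$
s_{P_i}=-p\cdot k_i .
\tag{2.2}
$$

By $p\to0$ we mean $p\cdot k_i=\lambda\alpha_i$ and $p\cdot e_i=\lambda\beta_i$, with all $\alpha_i\neq0$ and $\lambda\to0$. Ref. [1] takes $\beta_i=0$. The limiting kinematics is generic: $s_B\notin\{0,-1,-2,\ldots\}$ for $2\le|B|\le n-2$.

A *forest monomial* is a product of factors $f^{(k)}_{ij}$, $k\geq1$, whose edges $ij$ form a graph without cycles. Its weight is the sum of the $k$. Let $\mathcal L_m$ be the span of forest monomials of weight at most $n$ with at most $m$ edges of weight one. This is a finite-dimensional space of functions, independent of the kinematics.

Suppose the points of a set $B$ approach each other at a scale $\varepsilon$. The measure scales as $\varepsilon^{|B|-1}d\varepsilon/\varepsilon$ and $\Pi_n$ as $\varepsilon^{s_B}$. Each weight-one edge inside $B$ contributes $\varepsilon^{-1}$, while the $f^{(k\ge2)}$ are smooth on the boundary.

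A pole at $s_B=0$ therefore occurs only if the weight-one edges form a spanning tree of $B$. It is simple, and its residue comes from the leading scaling term. Simultaneous poles belong to nested or disjoint sets. Consequently, **elements of $\mathcal L_m$ produce at most $m$ simultaneous massless poles, and the integrals of elements of $\mathcal L_{n-3}$ are regular at $p=0$.**

### 2.3 Spin sums for a general internal space

Consider a compact internal $N=2$ superconformal theory with central charge $3d$, where $d=2$ for K3 and $d=3$ for a Calabi–Yau threefold. We assume the usual conditions for spacetime supersymmetry: integer NS charges and invariance under one unit of spectral flow, also for the open-string spectrum [19]. The trace

$$
\chi(y)={\rm Tr}_{\rm R}\,(-1)^Fq^{L_0-c/24}e^{2\pi iyJ_0}
$$

then has the same quasi-periodicity in $y$ as $\vartheta_1(y)^d$. Their ratio is elliptic with a pole of order at most $d$, so

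$$
\varphi(y)\equiv\Big[\frac{\vartheta_1'(0)}{\vartheta_1(y)}\Big]^d\chi(y)=b+a\,\wp(y)+a'\,\wp'(y).
\tag{2.3}
$$

Expanding at $y=0$ gives $a=\chi(0)$ and $a'=0$ for $d=2$. It gives $a=\chi'(0)$ for $d=3$.

The even spin structures follow by spectral flow to the half periods $y=\omega_\nu$, where $\wp'$ vanishes. The numbers $\xi_\nu=\wp(\omega_\nu)$ are the roots of $\xi^3-15G_4\xi-35G_6$, with $G_k$ the holomorphic Eisenstein series. Spin structure $\nu$ enters with weight $w_\nu\varphi(\omega_\nu)$, where

$$
w_\nu=(-1)^{\nu-1}\Big[\frac{\vartheta_\nu(0)}{\vartheta_1'(0)}\Big]^4=-\prod_{\mu\ne\nu}\frac1{\xi_\nu-\xi_\mu}.
\tag{2.4}
$$

Thus $\sum_\nu w_\nu\xi_\nu^j=0,0,-1,0$ for $j=0,1,2,3$.

For a directed cycle $C=(c_1,\ldots,c_m)$, define $V_w(C)$ by $\prod_j\Omega(z_{c_j}-z_{c_{j+1}},\alpha)=\sum_w\alpha^{w-m}V_w(C)$. This product is elliptic in $\alpha$. Its residue vanishes, and its value at $\omega_\nu$ is the product of Szegő kernels. Hence [13]

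$$
V_{m-1}(C)=0,\qquad \prod_jS_\nu(z_{c_j}-z_{c_{j+1}})=V_m(C)+\sum_{k=2,4,\ldots}V_{m-k}(C)\,h_k(\xi_\nu).
\tag{2.5}
$$

Here $h_2=\xi$, and $h_k(\xi_\nu)=\wp^{(k-2)}(\omega_\nu)/(k-1)!-G_k$ for $k\ge4$. The $h_k$ are polynomials of weight $k$ in $\xi,G_4,G_6$, where $\xi$ has weight two.

After removing $\Pi_n$, the correlator is therefore a polynomial $K(\xi_\nu)$, which we reduce modulo the cubic. The spin sum becomes

$$
\mathcal I^e_n=a\,\mathcal I^{\rm red}_n+b\,\mathcal I^{\max}_n,\qquad
\mathcal I^{\rm red}_n=-[\xi^1]K,\qquad \mathcal I^{\max}_n=-[\xi^2]K ,
\tag{2.6}
$$

where $[\xi^j]$ extracts a coefficient. The function $\mathcal I_n^{\max}$ is the maximally supersymmetric correlator.

An orbifold sector with twists $\gamma_j$ has $\varphi(y)=\prod_j\Omega(\gamma_j,y)$. In the notation of [1], this gives $(a,b)=(1,F^{(2)}_{1/2})$ for $d=2$ and $(a,b)=(F^{(1)}_{1/4},F^{(3)}_{1/4})$ for $d=3$. The higher Laurent coefficients of (2.3) yield $F^{(2k+1)}_{1/4}=(2k-1)G_{2k}F^{(1)}_{1/4}$ for $k\ge2$. This is the quarter-maximal simplification asked for there.

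## 3 Open-string correlators

### 3.1 Cycles and tails

Let $S$ be a set of legs and $\sigma:S\to\{1,\ldots,n\}$ a map without fixed points, drawn with arrows $i\to\sigma(i)$. For a word $W=w_1\ldots w_q$, write $F_W=F_{w_1}\cdots F_{w_q}$. Define $N(\sigma)$ as the product of the following factors.

1. Each directed cycle $C$ contributes $\frac12{\rm tr}\,F_C$.
2. Take the smallest remaining leg $i\in S$ and follow the arrows $i\to w_1\to\cdots\to w_q\to r$. Stop at the first leg $r$ that lies outside $S$, on a cycle, or on an earlier path. This path contributes $e_i\cdot F_W\cdot k_r$. Repeat until no legs remain.

Appendix A shows that

$$
\Pi_n^{-1}\Big\langle\prod_{i\in S}e_i\cdot\partial X(z_i)\prod_{j=1}^ne^{k_j\cdot X(z_j)}\Big\rangle\cong\sum_\sigma N(\sigma)\prod_{i\in S}f_{i\sigma(i)} ,
\tag{3.1}
$$

using derivatives only in the $z_i$ with $i\in S$.

A directed cycle of fermion bilinears contributes $-\frac12{\rm tr}\,F_C\prod S_\nu$. Legs on bosonic and on fermionic cycles play the same role in rule 2. Summing over $S$ therefore gives

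$$
K(\xi)\cong\sum_{\sigma}N(\sigma)\prod_{i\notin{\rm cycles}}f_{i\sigma(i)}\;\prod_C\Big[f_C-V_{|C|}(C)-\sum_{k=2,4,\ldots}V_{|C|-k}(C)\,h_k(\xi)\Big].
\tag{3.2}
$$

Now $\sigma$ is defined on all $n$ legs, and $f_C$ is the product of the $f_{ij}$ around $C$. From here on, $\mathcal I^{\rm red}_n$ and $\mathcal I^{\max}_n$ are extracted from the right-hand side.

The only monomial of $V_{|C|}$ that contains every edge of $C$ is $f_C$, and it cancels. All terms of (3.2) are thus forest monomials. Their coefficients have degree $n$ in the momenta.

### 3.2 The most singular terms

Including Eisenstein series, $\mathcal I^{\rm red}_n$ has weight $n-2$ and $\mathcal I^{\max}_n$ has weight $n-4$. So $\mathcal I_n^{\max}\in\mathcal L_{n-4}$, and the same holds for any term of $\mathcal I^{\rm red}_n$ that contains some $f^{(k\ge2)}$ or $G_k$.

Every monomial of $f_C-V_{|C|}$ contains such a factor. The remaining terms therefore have a single cycle, with $V_{|C|-2}$ replaced by the sum over all ways to delete two edges from $f_C$. The deletion leaves two trees.

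To write this out, let ${\rm Tail}_{A|W}$ be the sum of $N(\sigma)\prod f_{i\sigma(i)}$ over maps $\sigma:A\setminus W\to A$ without cycles. Set $f_W=f_{w_1w_2}\cdots f_{w_{q-1}w_q}$ and define

$$
\mathsf F_A=\sum_{W\ne\emptyset}F_W\,f_W\,{\rm Tail}_{A|W},\qquad
\mathsf E_A=\sum_{W}(e_i\cdot F_W)\,f_{iW}\,{\rm Tail}_{A|iW},\quad i=\min A .
\tag{3.3}
$$

The sums run over words of distinct letters in $A$ and in $A\setminus\{i\}$, respectively. Both functions are sums over spanning trees of $A$, and $\mathsf E_A$ will be needed in section 4.

A directed cycle with two deleted edges is the same as an unordered pair of directed chains. Hence

$$
\mathcal I^{\rm red}_n=\sum_{\{A,B\}}\tfrac12\,{\rm tr}(\mathsf F_A\mathsf F_B)\quad{\rm mod}\ \mathcal L_{n-4},
\tag{3.4}
$$

where the sum runs over splittings of the legs into two nonempty sets. The terms with $|A|=n-1$ or $|B|=n-1$ contain the divergent propagators.

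### 3.3 The parity-odd sector

In $D=4$ or $6$ noncompact dimensions, the odd spin structure contributes with a coefficient proportional to $\chi(0)$. Leg 1 is in the $-1$ picture, the fermion propagator is $f_{ij}$, and $D$ fermion zero modes must be saturated.

The picture changing operator supplies $\partial X\cdot\psi(z_0)$. We fix its position by averaging $z_0$ over the doubled torus, which amounts to a constant gravitino. Derivatives in the other $z_i$ are taken outside the average. The $f^{(k\ge1)}$ have zero average, so the Fay identity [13] gives

$$
{\rm av}\,f_{0i}=0,\qquad {\rm av}\,(f_{0i}f_{0j})=f^{(2)}_{ij}\quad(i\ne j).
\tag{3.5}
$$

Apply (3.1) with an extra leg $0$ of zero momentum, placed first in the order. Bosonic cycles now cancel closed fermion loops exactly, and we obtain

$$
\mathcal I^o_n\cong{\rm av}\sum_{S\subset\{2,\ldots,n\}}\Big\langle\psi_m(z_0)\,e_1\!\cdot\!\psi(z_1)\prod_{j\notin S,\,j\ge2}\tfrac12\psi\!\cdot\!F_j\!\cdot\!\psi(z_j)\Big\rangle'\;\sum_{\sigma}N^m(\sigma)\prod_{i\in\{0\}\cup S}f_{i\sigma(i)} .
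\tag{3.6}
$$

The prime omits closed fermion loops. The maps $\sigma:\{0\}\cup S\to\{1,\ldots,n\}$ have no cycles, and the path starting at $0$ carries the free index $m$ instead of a polarization.

Each term has $|S|+1$ bosonic and $n-|S|-D/2$ fermionic edges. The product $f_{0j}^2$ never occurs, because its coefficient contains $k_j\cdot F_j=0$ or $k_1\cdot e_1=0$. By (3.5), a term survives only if two of its edges meet at $z_0$, and these merge into a smooth $f^{(2)}$. The other $n-1-D/2$ edges form a forest.

Thus (3.6) produces **at most $n-1-D/2$ simultaneous massless poles** and is regular at $p=0$. For $D=4$ this is the bound $n-3$ suggested in [1].

## 4 Berends–Giele organization of the $n$-point amplitude

### 4.1 A Lie bracket on the worldsheet

For functions $u,v$ of the points in disjoint sets $A,B$, define

$$
[u,v]=u\,v\,X_{A,B},\qquad X_{A,B}=\sum_{i\in A,\,j\in B}s_{ij}f_{ij}.
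$$

The antisymmetry of $X_{A,B}$ implies $X_{A,B}(X_{A,C}+X_{B,C})+{\rm cyc}=0$, which is the Jacobi identity. So there is a bracket-preserving map $X$ from multilinear Lie polynomials in color generators $t_i$ to functions, with $X(t_i)=1$.

The brackets $t_{2\rho}=[\ldots[t_2,t_{\rho_3}],\ldots,t_{\rho_n}]$, where $\rho$ permutes $3,\ldots,n$, form a basis of these polynomials on $P_1$. Their images are

$$
X_{2\rho}=\prod_{k=3}^n\sum_{j=2}^{k-1}s_{\rho_j\rho_k}f_{\rho_j\rho_k},\qquad\rho_2\equiv2 .
$$

If the labels of $\Gamma_1,\Gamma_2,\Gamma_3$ partition the legs, translating all points of $\Gamma_2$ gives

$$
X([\Gamma_1,\Gamma_2])\,X(\Gamma_3)\cong X(\Gamma_1)\,X([\Gamma_2,\Gamma_3]).
\tag{4.1}
$$

Products of two $X$'s therefore obey the same relations as color traces ${\rm Tr}(\Gamma\Gamma')$.

In particular, $\int X_{2\rho}\Pi_n$ is regular at $p=0$. For $n\geq4$, use (4.1) to move $\rho_n$ next to leg 1, which leaves no tree on $n-1$ points. For $n=3$, the explicit factor $s_{23}$ cancels the pole.

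Next, let $T$ be a spanning tree of $A$ with oriented edges, and let $f_T$ be its product of $f_{ij}$. Cutting an edge $e$ leaves a tree $T^-_e$ at its source and a tree $T_e^+$ at its target. We claim that

$$
s_Af_T=\sum_{e}[f_{T^-_e},f_{T^+_e}]\quad{\rm mod}\ \mathcal L_{|A|-3}.
\tag{4.2}
$$

To see this, compare the coefficients of $s_{ij}$. Reversing an edge changes the sign of both sides, so we may orient the path from $i$ to $j$ in $T$. Close it into a cycle $C$ of length $m$ with the edge $j\to i$.

Let $U$ be the elementary symmetric polynomial of degree $m-1$ in the $f$'s around $C$. The difference of the two coefficients is

$$
f_T-f_{ij}\sum_{e\in{\rm path}}f_{T\setminus e}=f_{T\setminus{\rm path}}\;U=f_{T\setminus{\rm path}}\,\big(U-V_{m-1}(C)\big),
\tag{4.3}
$$

by (2.5). The last expression consists of forest monomials of weight $|A|-1$, each with an edge of weight at least two. This proves (4.2) and gives its remainder explicitly.

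Define Lie polynomials $g_T$ by $g_{\{i\}}=t_i$ and $s_Ag_T=\sum_e[g_{T_e^-},g_{T^+_e}]$. Induction on $|A|$ then yields

$$
f_T=X(g_T)\quad{\rm mod}\ \mathcal L_{|A|-3}.
\tag{4.4}
$$

### 4.2 Berends–Giele currents

Replace each $f_T$ by $g_T$ in $\mathsf E_A$ and $\mathsf F_A$, and call the results $\mathfrak e_A$ and $\mathfrak f_A$. By (4.4),

$$
\mathsf E_A=X(\mathfrak e_A),\qquad \mathsf F_A=X(\mathfrak f_A)\quad{\rm mod}\ \mathcal L_{|A|-3}.
\tag{4.5}
$$

Appendix B proves that $\mathbb A=\sum_A\mathfrak e_Ae^{k_A\cdot x}$ solves the Yang–Mills equations, with field strength $\mathbb F=\sum_A\mathfrak f_Ae^{k_A\cdot x}$. It also shows that $k_A\cdot\mathfrak e_A$ is built from currents on proper subsets of $A$, so that it has no pole in $s_A$.

The Berends–Giele formula [18], which is independent of the gauge, states that for any leg $i$

$$
s_{P_i}{\rm Tr}(t_i\,e_i\cdot\mathfrak e_{P_i})\ \longrightarrow\ \mathcal A\equiv\sum_\rho A^{\rm tree}(1,2,\rho)\,{\rm Tr}(t_1t_{2\rho})\qquad(p\to0).
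\tag{4.6}
$$

Here $A^{\rm tree}$ is the color-ordered Yang–Mills tree amplitude.

### 4.3 Cancellation of the divergent propagators

Only currents on the sets $P=P_i$ are singular as $p\to0$. They have a simple pole in $s_P=O(\lambda)$. Since $p\cdot\mathfrak e_P$ and $k_P\cdot\mathfrak e_P$ are both bounded, so is $k_i\cdot\mathfrak e_P$.

The singular part of $\mathfrak f_P^{mn}$ is $k_P^m\mathfrak e_P^n-k_P^n\mathfrak e_P^m$. Using (2.2), we find

$$
\tfrac12{\rm tr}(\mathfrak f_PF_i)=s_P\,e_i\cdot\mathfrak e_P+(p\cdot e_i)(k_i\cdot\mathfrak e_P)+\text{regular}.
\tag{4.7}
$$

The first term has a limit that is independent of $\alpha_j,\beta_j$, and the second tends to zero. **Every divergent propagator is therefore cancelled, for all $n$.**

We also need the sum

$$
\sum_{\{A,B\}}\tfrac12\,{\rm tr}\,{\rm Tr}(\mathfrak f_A\mathfrak f_B)\equiv\sum_\rho C_{1|2\rho}\,{\rm Tr}(t_1t_{2\rho}).
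$$

It is the multilinear part of $-\frac14{\rm Tr}\,\mathbb F^{mn}\mathbb F_{mn}$. Write the terms of $\mathbb A$ that contain leg 1 as a fluctuation $\mathfrak a$ around the solution for the other legs. By the field equation, the part linear in $\mathfrak a$ is $-\partial_m{\rm Tr}(\mathbb F^{mn}\mathfrak a_n)$. The sum thus equals

$$
-p_m\sum_{A\ni1}{\rm Tr}\big(\mathfrak f_B^{mn}\,\mathfrak e_{A,n}\big),
$$

with $B$ the complement of $A$. Only the singular currents survive as $p\to0$.

- The term $B=P_1$ gives $-(p\cdot k_{P_1}){\rm Tr}(t_1e_1\cdot\mathfrak e_{P_1})+O(\lambda)$. Since $p\cdot k_{P_1}=s_{P_1}$, it tends to $-\mathcal A$.
- Each of the $n-1$ terms $B=\{i\}$ gives $-(p\cdot k_i){\rm Tr}(t_ie_i\cdot\mathfrak e_{P_i})+O(\lambda)$. It tends to $+\mathcal A$.

We conclude that

$$
C_{1|2\rho}\ \longrightarrow\ (n-2)\,A^{\rm tree}(1,2,\rho).
\tag{4.8}
$$

### 4.4 The $n$-point correlator

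Insert (4.5) into (3.4), and use (4.1) to reduce the products $X(\mathfrak f_A)X(\mathfrak f_B)$ in the same way as the color traces. The result, for every $n\ge3$, is

$$
\boxed{\ \mathcal I^e_n\cong a\,\Big[\sum_{\rho}X_{2\rho}\,C_{1|2\rho}+\mathcal R_n\Big]+b\,\mathcal I_n^{\max}\ }
\tag{4.9}
$$

with

$$
\mathcal R_n\equiv\mathcal I^{\rm red}_n-\sum_{\{A,B\}}\tfrac12\,{\rm tr}\big(X(\mathfrak f_A)X(\mathfrak f_B)\big)\ \in\ \mathcal L_{n-4}.
\tag{4.10}
$$

The expansion of $\mathcal R_n$ in monomials follows from (3.2) and (4.3). By (4.7), the function $\mathcal R_n$ converges as $p\to0$. Since $\mathcal L_{n-4}$ is a fixed finite-dimensional space, its coordinates in any basis of that space converge too.

All integrals in (4.9) are regular at $p=0$. The amplitude therefore has a finite limit, independent of $\alpha_i$ and $\beta_i$.

The limit is also gauge invariant. The substitution $e_j\to k_j$ turns a vertex operator into a total derivative for any $p$. It also preserves our class of limits, since it just sets $\beta_j=\alpha_j$.

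### 4.5 Extracting the disk amplitude

Set $P=P_1$, and expand $s_P\,e_1\cdot\mathfrak e_P=\sum_\rho A_p(1,2,\rho)\,t_{2\rho}$. Then $A_p\to A^{\rm tree}$ by (4.6), and (4.5) gives

$$
\sum_\rho X_{2\rho}A_p(1,2,\rho)=s_P\,e_1\cdot\mathsf E_P+r_p,\qquad r_p\in\mathcal L_{n-4}.
\tag{4.11}
$$

The coefficients of $\mathsf E_P$ are polynomial. The first term on the right therefore vanishes pointwise as $p\to0$, and

$$
r_0=\sum_\rho X_{2\rho}A^{\rm tree}(1,2,\rho)\in\mathcal L_{n-4}.
$$

The integral of that first term does not vanish, however. It tends to the residue of $\int e_1\cdot\mathsf E_P\,\Pi_n$ at $s_P=0$.

To compute the residue, set $z_j=z_2+\varepsilon u_j$ with $u_2=0$ and $u_n=1$. The Koba–Nielsen exponent between leg 1 and the cluster is $\frac12p^2-s_P=0$, so the integral over $z_2$ gives $\tau$. The residue is $(-1)^n\tau A^{\rm disk}$, where

$$
A^{\rm disk}(1,\ldots,n)=(-1)^n\!\!\int\limits_{0<u_3<\cdots<u_{n-1}<1}\!\!du_3\cdots du_{n-1}\prod_{2\le i<j\le n}|u_i-u_j|^{s_{ij}}\;e_1\cdot\mathsf E_P\Big|_{f_{ij}\to\frac1{u_i-u_j}} .
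\tag{4.12}
$$

This is the open-superstring tree amplitude. To see it, put legs 1 and 2 in the $-1$ picture on the disk, send $u_1\to\infty$, and apply (3.1). Total derivatives can be dropped before fixing $u_n=1$, because the integrand is homogeneous. Bosons and fermions have the same propagator, so all cycles cancel. What remains is a fermion line $e_2\cdot F_W\cdot e_1$ with tails attached, which is $e_1\cdot\mathsf E_P$.

The leading poles of ordered integrals obey the recursion for $g_T$, up to a sign for each edge. The normalization in (4.12) is thus the standard one, $A^{\rm disk}=A^{\rm tree}+O(\alpha'^2)$ [20].

Combining (4.8), (4.9) and (4.11) proves (1.1), with

$$
\boxed{\ \widehat{\mathcal I}_n=a\,\big[(n-2)\,r_0+\mathcal R_n|_{p=0}\big]+b\,\mathcal I_n^{\max}\ \in\ \mathcal L_{n-4}\ }
\tag{4.13}
$$

This function is integrated as an element of $\mathcal L_{n-4}$, with exact momentum conservation.

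It has degree $n$ in the momenta and produces at most $n-4$ poles. Its integral therefore starts at degree $8-n$ or higher, compared with $4-n$ for $A^{\rm tree}$. At fixed $\tau$, the low-energy limit is $(-1)^n(n-2)\tau a\,A^{\rm tree}$ for every $n$. Since a tree amplitude scales as $g^{n-2}$, the first term of (1.1) acts as a shift of the gauge coupling $g$.

### 4.6 Comparison with earlier results

At three points, (4.9) becomes $a\,X_{23}A^{\rm tree}(1,2,3)$. At four points, its first term is

$$
2a\big[X_{234}A^{\rm tree}(1,2,3,4)+X_{243}A^{\rm tree}(1,2,4,3)\big],
$$

and $\mathcal R_4$ is a combination of the $f^{(2)}_{ij}$. These are the structures found in [1], where $X_{234}$ is written $X_{23,4}$. At five points, the coefficients of the six functions $X_{2\rho}$ are $3aA^{\rm tree}(1,2,\rho)$, and $\mathcal R_5$ is built from $f^{(3)}_{ij}$ and $f^{(2)}_{ij}f_{kl}$.

One can check $r_0\in\mathcal L_{n-4}$ directly at $n=4$. With $t_8=s_{12}s_{23}A^{\rm tree}(1,2,3,4)$, the BCJ and Fay identities give

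$$
r_0=-t_8\,(f_{23}f_{24}+f_{32}f_{34}+f_{42}f_{43})=-t_8\,\big(f^{(2)}_{23}+f^{(2)}_{24}+f^{(2)}_{34}\big).
$$

This clarifies a discrepancy recorded in [1]: the computation of Bianchi and Consoli [5], done with exact momentum conservation, contains no $f^{(1)}f^{(1)}$ terms. Setting $p=0$ in (4.9) before integrating turns those terms into $f^{(2)}$'s and misses precisely the disk term of (1.1).

## 5 Closed-string amplitudes

### 5.1 Dependence on the compactification

For type II strings, the internal trace $\chi(y,\bar y)$ has separate left- and right-moving arguments. Applying (2.3) to both gives

$$
\varphi(y,\bar y)=\sum_{j,l}c_{jl}(\tau,\bar\tau)\,\eta_j(y)\,\bar\eta_l(\bar y),\qquad(\eta_0,\eta_1,\eta_2)=(1,\wp,\wp').
\tag{5.1}
$$

The leading pole in $\bar y$ is determined by the elliptic genus $\chi(y,0)$, a weak Jacobi form of weight zero [19]. Its coefficients $b,a,a'$ in (2.3) are then holomorphic modular forms of weights $d$, $d-2$ and $d-3$. There are no nonzero such forms of weight two or of odd weight. The same argument applies with left and right exchanged.

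For K3, it follows that $\varphi=24\,\wp\bar\wp+Z(\tau,\bar\tau)$, where $Z=c_{00}$ and 24 is the Euler number. The integrand for any number of spacetime NSNS states is therefore

$$
\boxed{\ \mathcal J_n=24\,\big(\mathcal J_n^{\rm red,red}+\mathcal J_n^{\rm odd}\big)+Z(\tau,\bar\tau)\,\mathcal J_n^{\max,\max}\ }
\tag{5.2}
$$

The superscripts "red" and "max" denote the coefficient extractions (2.6) on the two sides. The term $\mathcal J^{\rm odd}_n$ collects the sectors with at least one odd spin structure. All three correlators are independent of the K3 moduli. The integrands at any two points of moduli space thus differ by a multiple of the maximally supersymmetric correlator.

For a Calabi–Yau threefold, $\chi(y,0)$ is proportional to $\vartheta_1(y)^3\wp'(y)$ and vanishes at the half periods. The even/odd and odd/even sectors therefore vanish for all $n$. The odd/odd sector is proportional to the Euler number, and the even/even sector involves only $c_{00},c_{01},c_{10},c_{11}$.

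### 5.2 Finiteness of the even/even sector

Apply the procedure of appendix A first to the left-movers and then to the right-movers. The zero-mode contraction of $\partial X$ with $\bar\partial X$, together with $\bar\partial f^{(k)}=-\frac{\pi}{{\rm Im}\,\tau}f^{(k-1)}$, adds three ways for a path to end:

- a left-moving path contracts with some $\tilde e_j\cdot\bar\partial X$;
- the derivative $\partial_l$ in (A.1) acts on $\tilde e_l\cdot\bar\partial X(z_l)$, giving $-\frac\pi{{\rm Im}\,\tau}\,\tilde e_l\cdot p$;
- in the second round, $\bar\partial_l$ acts on a left-moving function.

Each case produces a factor $\pi/{\rm Im}\,\tau$. It lowers the weight by one on each side and the degree in momenta by two. None creates a cycle, so bosonic and fermionic cycles still combine as in (3.2). For $\mathsf x,\mathsf y\in\{{\rm red},\max\}$, we obtain

$$
\mathcal J^{\mathsf x,\mathsf y}_n\cong\mathcal I^{\mathsf x}_n\,\tilde{\mathcal I}^{\mathsf y}_n+\sum_{r\ge1}\Big(\frac\pi{{\rm Im}\,\tau}\Big)^r\mathcal J^{\mathsf x,\mathsf y}_{n,r}.
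\tag{5.3}
$$

Each term of $\mathcal J_{n,r}$ is a product of a left and a right forest monomial, both of weight at most $n-2-r$. Its coefficient has degree $2n-2r$.

On the torus, the $f^{(k\ge2)}$ are bounded. The scaling argument of section 2.2 shows that a pole at $s_B=0$ requires spanning trees of weight-one edges on both sides. Divergent propagators can therefore come only from the first term of (5.3).

In that term, rewrite $\mathcal I_n^{\rm red}$ by (4.10). All coefficients converge, by (4.7). For $n\ge4$, expand each remaining tree on $n-1$ points in left-nested brackets and apply (4.1) to the last letter. This splits the tree. The extra term from differentiating the right-movers has left weight $n-3$, so it is harmless. For $n=3$, the explicit factor $s_{ij}$ cancels the pole.

**The even/even sector thus has a finite limit $p\to0$, independent of $\alpha_i,\beta_i$, for every $n$.**

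A term with $r$ factors of $\pi/{\rm Im}\,\tau$ has degree at least $2n-2r-2(n-2-r)=4$ after integration. At fixed $\tau$, this sector never contributes below the order of $R^2$. The same count gives degree at least eight for $\mathcal J^{\max,\max}_n$, so the K3 moduli in (5.2) first enter at the order of $R^4$.

## 6 Conclusions and outlook

We have extended the three- and four-point open-string results of [1] to all multiplicities and to general K3 and Calabi–Yau compactifications. The most singular part of the correlator is a Yang–Mills form factor with worldsheet functions in place of color factors. This proves the cancellation of divergent propagators and leads to the decomposition (1.1), exact in $\alpha'$.

Three problems remain. We have not reduced $\mathcal R_n$ or the closed-string expression (5.3) to a minimal basis of integrals. We have not analyzed the infrared regularization of closed-string sectors with an odd spin structure, which include the Calabi–Yau correction to the Einstein–Hilbert term. Finally, the integral over $\tau$, with its field-theory infrared divergences and tadpole conditions, remains to be done.

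## Appendix A: Derivation of the cycle and tail formula

Call a leg *active* while it carries a factor $\partial X$. Suppose leg $j$ carries $v\cdot\partial X(z_j)$, and contract this factor. An inactive leg $r\neq j$ gives $(v\cdot k_r)f_{jr}$. An active leg $l$ gives

$$
\big[(v\cdot k_l)f_{jl}\;e_l\cdot\partial X+(v\cdot e_l)\,\partial_lf_{jl}\big]e^{k_l\cdot X}\ \cong\ f_{jl}\,(v\cdot F_l)\cdot\partial X\,e^{k_l\cdot X}.
\tag{A.1}
$$

The integration by parts is valid because no explicit factor from earlier steps depends on the position of an active leg.

Start from the smallest active leg, with $v$ equal to its polarization. Iterate until the path ends on an inactive leg, and then start the next path. This generates each map $\sigma$ once, with the function $\prod_if_{i\sigma(i)}$. The weights are those of rule 2, except when a path closes on itself.

Suppose a path arrives at leg $l$ with vector $v$, runs through a word $W$, and returns to $l$. Its weight is $v\cdot F_l\cdot M\cdot k_l$, with $M=F_W$. Reversing the cycle, including the signs from the $f_{ij}$, replaces $M$ by $-M^T$. The later steps do not depend on the orientation, so we may average:

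$$
\tfrac12\,v\cdot F_l\cdot(M-M^T)\cdot k_l=\tfrac12(v\cdot k_l)\;e_l\cdot(M-M^T)\cdot k_l=(v\cdot k_l)\,\tfrac12{\rm tr}(F_lM).
$$

This is a path ending on $l$, times the cycle factor of rule 1. If the path starts at $l$, the same average turns $e_l\cdot M\cdot k_l$ into $\frac12{\rm tr}(F_lM)$. This proves (3.1).

## Appendix B: The Yang–Mills solution

We use fields $\Phi=\sum_A\Phi_Ae^{k_A\cdot x}$, where $\Phi_A$ is a multilinear Lie polynomial on a proper subset $A$ of the legs. Brackets with a repeated letter are set to zero. Let $D_m=\partial_m-[\mathbb A_m,\cdot\,]$, so that $[D_m,D_n]=-[\mathbb F_{mn},\cdot\,]$.

The operator $\frac12\partial^2$ acts as $s_A$, which is nonzero for $|A|\geq2$ in the deformed kinematics. A solution of $\frac12D^2\Phi=\text{source}$ is therefore fixed by its one-particle components. We use this uniqueness repeatedly, with induction on the number of legs.

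Suppose $\mathbb A$ solves $D^m\mathbb F_{mn}=0$, with one-particle components $e_jt_j$ for $j$ in some set. The Bianchi identity and commuting derivatives give [14]

$$
\tfrac12D^2\mathbb F_{mn}=[\mathbb F_{mp},\mathbb F^p{}_n],\qquad
\tfrac12D^2D_m\Phi=D_m\big(\tfrac12D^2\Phi\big)+[\mathbb F_{mn},D^n\Phi].
\tag{B.1}
$$

For each oriented tree $T$, define $\Phi_T$ by

$$
\tfrac12D^2\Phi_T=\sum_e[\Phi_{T^-_e},\Phi_{T^+_e}].
$$

For a single vertex $r$, its one-particle component is $t_re^{k_r\cdot x}$, and otherwise it has none. At $\mathbb A=0$ we have $\Phi_T=g_Te^{k_T\cdot x}$.

Read a word $W$ of background legs as a chain, and let $W\to r$ denote this chain attached to the vertex $r$ of $T$. Then

$$
\mathbb F=\sum_{W\ne\emptyset}F_W\,\Phi_W,\qquad D_m\Phi_T=\sum_{r\in T}\sum_W(F_W\cdot k_r)_m\,\Phi_{W\to r,\,T}.
\tag{B.2}
$$

Indeed, both right-hand sides satisfy (B.1) and have the correct one-particle components. Cutting an edge of the chain, or the edge attaching it, produces the commutator with $\mathbb F$. Cutting an edge of $T$ produces $D_m$ of the source.

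Now add a new leg $i$ through

$$
\mathfrak a_n=\sum_W(e_i\cdot F_W)_n\,\Phi_{iW},\qquad\text{which obeys}\qquad\tfrac12D^2\mathfrak a_n=[\mathfrak a^m,\mathbb F_{mn}].
\tag{B.3}
$$

By (B.1),

$$
\tfrac12D^2(D\cdot\mathfrak a)=[D^n\mathfrak a^m,\mathbb F_{mn}]+[\mathbb F_{mn},D^n\mathfrak a^m]=0 .
$$

Since $e_i\cdot k_i=0$, it follows that $D\cdot\mathfrak a=0$. With this condition, (B.3) is the linearized Yang–Mills equation. Terms quadratic in $\mathfrak a$ repeat the letter $t_i$, so $\mathbb A+\mathfrak a$ is an exact solution.

The resulting change of $\Phi_T$ obeys

$$
\tfrac12D^2\delta\Phi_T=[\mathfrak a^m,D_m\Phi_T]+\delta\sum_e[\Phi_{T^-_e},\Phi_{T^+_e}].
$$

By (B.2), (B.3) and the same cutting argument, its solution is

$$
\delta\Phi_T=\sum_{r\in T}\sum_W(e_i\cdot F_W\cdot k_r)\,\Phi_{iW\to r,\,T}.
\tag{B.4}
$$

Build $\mathbb A$ from zero by adding the legs in the order $n,n-1,\ldots,1$. Then expand each $\Phi_T$ with (B.4), removing the smallest background leg first. Each step either leaves that leg unused or attaches a path from it to the existing tree. This is rule 2 of section 3.1.

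Hence the components of $\mathbb A$ and $\mathbb F$ are the expressions (3.3) with $f_T$ replaced by $g_T$. Finally, the conditions $D\cdot\mathfrak a=0$ express $k_A\cdot\mathfrak e_A$ through brackets of currents on proper subsets of $A$, as used in section 4.
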